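\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{(\alph{enumi})}}
\newcommand\C{\mathbf C}
\newcommand\T{\mathbf T}
\newcommand\Z{\mathbf Z}
\newcommand\K{\mathcal K}
\newcommand\HH{\mathcal H}
\newcommand\A{\mathscr A}
\newcommand\B{\mathscr B}
\newcommand\go{G^{(0)}}
\newcommand\uG{\underline G}
\newcommand\uB{\underline{\mathscr B}}
\newcommand\uE{\underline E}
\newcommand\ux{\underline x}
\newcommand\uy{\underline y}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\supp{supp}

\begin{document}

\title{Groupoid Crossed Products of Bounded-Trace $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
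Let a groupoid $G$ act on a continuous bundle of elementary $C^*$-algebras. Van Erp and Williams proved that the crossed product is Morita equivalent to the algebra of a twist when the bundle has continuous trace. We extend their theorem to bundles of bounded trace. The twist becomes a locally compact groupoid $E$ over $G$ whose kernel has nonabelian, discontinuously varying isotropy. The full and reduced crossed products are Morita equivalent to explicit ideals of $C^*(E)$ and $C_r^*(E)$. We also show that, in an equivariant sense, bounded trace is the exact range of such a theorem.
\end{abstract}

\subjclass[2020]{46L05, 46L55, 22A22}
\keywords{Groupoid crossed products, bounded trace, twists, Morita equivalence}
\maketitle

\section{Introduction}

When a locally compact group $G$ acts on the compact operators, the unitaries implementing the action form a central extension $E$ of $G$ by $\T$. Green's theorem \cite[Theorem~18]{Gr} implies that the crossed product is Morita equivalent to an ideal $C^*(G;E)$ of $C^*(E)$, namely the summand on which $\T$ acts by $z\mapsto\bar z$.

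Van Erp and Williams \cite{EW} sought the corresponding statement for a groupoid $G$ acting on a bundle $\A$ of elementary $C^*$-algebras. They obtained it when the section algebra $A$ has continuous trace. In that case the crossed product is Morita equivalent to $C^*(\uG;\uE)$ for a twist $\uE$ over a groupoid $\uG$ equivalent to $G$, and likewise for the reduced algebras. Our purpose is to find out how far their hypothesis can be relaxed.

The circle has to be given up. Indeed, if $G$ is just a space, then the algebra of any twist over an equivalent groupoid has continuous trace \cite{MW92}. An example suggests a replacement. Let $SO(3)$ act by conjugation on
\[
A=\{f\in C([0,1],M_2):f(0)\in\C1\}.
\]
Green's extension splits over $0$ and nowhere else. However, the space $Z$ of unital homomorphisms $A\to M_2$ carries commuting actions of $SO(3)$ and $U(2)$, and $A=C(Z,M_2)^{U(2)}$ is Morita equivalent to an ideal of $C(Z)\rtimes U(2)$. The stabilizers in $U(2)$ are circles, except over $0$, where the stabilizer is all of $U(2)$.

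This recipe requires the sizes of the stabilizers to match the multiplicities with which points of the spectrum converge, and in general they cannot be made to match. For instance, impose the further condition $f(1)=f(0)e_{11}$. The spectrum becomes a circle, one point of which is approached with multiplicity two from one side and multiplicity one from the other. We absorb such discrepancies in a locally compact Heisenberg group which is unchanged by tensoring with suitable finite Heisenberg groups.

Our main result (Theorem~\ref{thm-main}) applies to every action on a bundle of \emph{bounded trace}. This class contains the continuous-trace algebras and all subhomogeneous algebras with Hausdorff spectrum, such as the dimension-drop algebras. We build a locally compact Hausdorff groupoid $E$ with a Haar system and a homomorphism onto a groupoid $\uG$ equivalent to $G$. The crossed products $\A\rtimes_\alpha G$ and $\A\rtimes_{\alpha,r}G$ are then Morita equivalent to explicit ideals
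\[
C^*(\uG;E)\subset C^*(E)\qquad\text{and}\qquad C^*_r(\uG;E)\subset C^*_r(E).
\]
For continuous-trace bundles this is the theorem of \cite{EW} (Example~\ref{ex-ct}).

One would like to remove the trace hypothesis altogether. In \S\ref{sec-converse} we show that this cannot be done compatibly with the action. Every bundle without bounded trace has a restriction which, after stabilization, carries a compact group action that is not Morita equivalent to an action on an ideal of a reduced groupoid $C^*$-algebra by groupoid automorphisms. No amenability or \'etaleness is assumed of the groupoid. This converse concerns equivariant equivalences and reduced algebras. We do not decide whether, without bounded trace, there can always be a Morita equivalence that ignores the action.

Our use of an open cover and of the Equivalence Theorem for Fell bundles follows \cite{EW}; see also \cite{KMRW}. Twists have been attached to Fell algebras by an Huef, Kumjian and Sims \cite{HKS}, and to abelian Fell bundles by Deaconu, Kumjian and Ramazan \cite{DKR}. Those constructions depend on Fell's condition, which amounts to continuous trace when the spectrum is Hausdorff. The connection between bounded trace and finite multiplicity is due to Archbold, Somerset and Spielberg \cite{ASS}. The description of homogeneous algebras by spaces of representations goes back to Fell \cite{Fe}, and that of a fixed-point algebra as a corner of a crossed product to Rosenberg \cite{Ro}. The converse rests on Carolino's locally compact version \cite{Ca} of the theorem of Breuillard, Green and Tao on approximate groups \cite{BGT}.

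\section{Preliminaries}

As in \cite{EW}, $G$ is a second countable locally compact Hausdorff groupoid with a Haar system $\{\lambda^u\}$, and all bundles are separable. Inner products on Hilbert spaces are linear in the first variable, and $\Theta_{\eta,\zeta}$ is the rank-one operator $\langle\,\cdot\,,\zeta\rangle\eta$.

\subsection{Crossed Products and Fell Bundles}

A dynamical system $(\A,G,\alpha)$ determines a Fell bundle $\B=r^*\A$ over $G$, with
\[
(a,x)(b,y)=(a\alpha_x(b),xy),\qquad (a,x)^*=(\alpha_x^{-1}(a^*),x^{-1}).
\]
Its full and reduced $C^*$-algebras are $\A\rtimes_\alpha G$ and $\A\rtimes_{\alpha,r}G$. The reduced norm is the supremum over the representations induced from the fibres at units.

We use two general theorems. The \emph{Equivalence Theorem} states that equivalent Fell bundles have Morita equivalent full \cite[Theorem~6.4]{MW08} and reduced \cite[Theorem~14]{SW} $C^*$-algebras. The \emph{Disintegration Theorem} \cite[Theorem~4.13]{MW08} concerns nondegenerate $*$-representations of the compactly supported sections on a dense subspace of a separable Hilbert space. It implies that such a representation is bounded by the universal norm if its coefficients are continuous in the inductive limit topology. In particular, if $\omega$ is a positive functional on $C_c(G)$ which is continuous in that topology, then
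\begin{equation}\label{eq-gns}
\omega(F^**F_1^**F_1*F)\le\|F_1\|_{C^*(G)}^2\,\omega(F^**F).
\end{equation}

\subsection{Elementary Bundles}

An \emph{elementary bundle} over $X$ is a continuous $C^*$-bundle $\A$ whose fibres are nonzero elementary algebras. Thus $A=\Gamma_0(X;\A)$ has spectrum $X$. We write $A(u)=\K(\HH_u)$, without putting any topology on the family $\{\HH_u\}$. A \emph{local projection} is a continuous section, defined on an open set, whose values are nonzero projections. By functional calculus, every nonzero projection in a fibre extends to a local projection.

\begin{lemma}\label{lem-split}
Let $p$ and $q$ be local projections with $\rank q(u)=1$ and $\rank p(u)=a$. Then near $u$ there are continuous sections $v_1,\dots,v_a$ with $v_s^*v_t=\delta_{st}q$ and $\sum_sv_sv_s^*=p$. In particular, $\rank p=a\rank q$ near $u$.
\end{lemma}

\begin{proof}
Choose such a row at $u$ and extend it to a row $v$ of sections of $p\A q$. Near $u$, the elements $v^*v$ and $vv^*$ are close to $1_a\otimes q$ and $p$. Replace $v$ by $v(v^*v)^{-1/2}$.
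\end{proof}

We say that $\A$ has \emph{bounded trace} if the positive $a\in A$ with $\sup_u\operatorname{Tr}a(u)<\infty$ span a dense ideal. This holds if and only if every local projection has locally bounded rank. Indeed, if $a$ is in that ideal and $\|a-p\|<1/2$ near $u$, then $\rank p(v)\le2\|a(v)\|_1$ near $u$. Conversely, compactly supported scalar multiples of local projections generate $A$ as a closed ideal.

Suppose that $\A$ has bounded trace. Given $u$, choose a local projection $q$ of rank one at $u$. Let $\mu(u)$ be the finite set of integers that occur as $\rank q(v)$ in every neighborhood of $u$. By Lemma~\ref{lem-split}, it does not depend on $q$. Put
\[
m(u)=\operatorname{lcm}\mu(u).
\]
Continuous trace is the case $m\equiv1$.

\begin{lemma}\label{lem-m}
Suppose that $\A$ has bounded trace.
\begin{enumerate}
\item If $p$ is a local projection defined at $u$, then $m(v)\rank p(v)$ divides $m(u)\rank p(u)$ for all $v$ near $u$.
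\item If $(\A,G,\alpha)$ is a dynamical system, then $m(r(x))=m(s(x))$ for all $x\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem-split}, we may assume $\rank p(u)=1$. On some open neighborhood of $u$, all values of $\rank p$ lie in $\mu(u)$. For $v$ in this neighborhood, Lemma~\ref{lem-split} at $v$ gives $(\rank p(v))\,\mu(v)\subset\mu(u)$. Now take least common multiples.

(b) Let $q$ and $q'$ have rank one at $s(x)$ and $r(x)$. Then $y\mapsto\alpha_y(q(s(y)))$ and $y\mapsto q'(r(y))$ are local projections in $r^*\A$ of rank one at $x$. Their ranks therefore agree near $x$. Since $r$ and $s$ are continuous and open, $\mu(r(x))=\mu(s(x))$.
\end{proof}

\section{Building the Groupoid}\label{sec-build}

In this section and the next, $(\A,G,\alpha)$ is a dynamical system in which $\A$ is an elementary bundle of bounded trace over $\go$. We first introduce groups $L_n$, all acting irreducibly on one Hilbert space. The group $L_{m(u)}$ will take the place of the circle at the unit $u$.

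\subsection{A Family of Groups}

Let
\[
\Omega=\bigoplus_{\ell\text{ prime}}\ \bigoplus_{k\ge1}\Z/\ell\Z,\qquad W=\ell^2(\Omega),\qquad \xi=\delta_0\in W,
\]
and let $W_0\subset W$ consist of the finitely supported functions. For $n=\prod\ell^{a_\ell}$, let $\Omega_n$ be the sum over all $\ell$ of the first $a_\ell$ copies of $\Z/\ell\Z$. Let $\sigma_n$ shift the copies of $\Z/\ell\Z$ by $a_\ell$ places. Then $|\Omega_n|=n$ and
\[
\Omega=\Omega_n\oplus\sigma_n\Omega,\qquad \Omega_{nm}=\Omega_n\oplus\sigma_n\Omega_m,\qquad \sigma_n\sigma_m=\sigma_{nm}.
\]
We write $\C^n$ for $\ell^2(\Omega_n)$ and use $\delta_a\otimes\delta_b\mapsto\delta_{a+\sigma_nb}$ to identify
\begin{equation}\label{eq-ident}
\C^n\otimes W=W,\qquad \C^n\otimes\C^m=\C^{nm}.
\end{equation}
These identifications are associative.

Let $L_1\subset U(W)$ be the Heisenberg group, generated by the scalars, the translations and the characters of $\Omega$. Define $H_n\subset U(n)$ in the same way from $\Omega_n$. These groups act irreducibly, and their elements commute up to scalars. Under \eqref{eq-ident} we have $H_{nm}=H_n\otimes H_m$ and $L_1=H_n\otimes L_1$. Put
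\[
L_n=U(n)\otimes L_1\subset U(W).
\]
We regard $U(n)$ as the subgroup $U(n)\otimes1$. If $N=nmd$, then
\begin{equation}\label{eq-incl}
U(n)\otimes L_m=U(n)\otimes U(m)\otimes H_d\otimes L_1\subset L_N=U(N)\,(1_n\otimes L_m).
\end{equation}

Give $L_n$ the strong topology. The subgroup $C_n=U(n)\otimes\widehat\Omega$ is compact and normal, with quotient $\Omega$. The coset labelled by $a\in\Omega$ maps $\C^n\otimes\delta_b$ onto $\C^n\otimes\delta_{a+b}$. Hence $C_n$ is open, and $L_n$ is second countable and locally compact. Being a union of compact open subgroups, $L_n$ is unimodular. Moreover, if $W_1\subset W_0$ is finite dimensional, then:
\begin{itemize}
\item the set $\{l\in L_n:lW_1\not\perp W_1\}$ is relatively compact;
\item a compact subset of $L_n$ maps $W_1$ into a finite-dimensional subspace of $W_0$.
\end{itemize}
Normalize Haar measure so that $C_n$ has mass $n$. The integral of $\Theta_{l\xi,l\xi}$ over the coset labelled by $a$ is then the projection onto $\C^n\otimes\delta_a$, so
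\begin{equation}\label{eq-res}
\int_{L_n}\Theta_{l\xi,l\xi}\,dl=1_W.
\end{equation}

\subsection{The Construction of $E$}

By Lemma~\ref{lem-m}, there are a countable open cover $\{U_i\}$ of $\go$, local projections $p_i$ on $U_i$, and positive integers $N_i$ such that
\[
n_i(u)\,m(u)\text{ divides }N_i\quad(u\in U_i),\qquad\text{where }n_i(u)=\rank p_i(u).
\]
Let $\uG=\{(i,x,j):r(x)\in U_i,\ s(x)\in U_j\}$, with the Haar system $\underline\lambda$ obtained from $\lambda$ and counting measure. Let $\uB$ be the Fell bundle over $\uG$ with fibres
\[
\underline B(i,x,j)=p_i(r(x))\,A(r(x))\,\alpha_x\bigl(p_j(s(x))\bigr)
\]
and the operations of $\B$. We abbreviate $\Gamma_c(\uG;\uB)$ to $\Gamma_c$. The fibres of $\uB$ are nonzero spaces of rectangular matrices. Hence, for each compact $C\subset\uG$, there are finitely many $w_t\in\Gamma_c$ with
\begin{equation}\label{eq-w}
\sum_tw_t(\ux)^*w_t(\ux)=1\qquad(\ux\in C).
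\end{equation}
To see this, use compactness to make the sum invertible near $C$, and then normalize.

Put $V_{i,u}=p_i(u)\HH_u$. A \emph{frame} at $(i,u)$ is a unitary of the form
\[
\psi=l(v\otimes1):V_{i,u}\otimes W\to\C^{n_i(u)}\otimes W=W,
\]
where $v:V_{i,u}\to\C^{n_i(u)}$ is unitary and $l\in L_{N_i}$. We call the frames $v\otimes 1$ \emph{plain}. By \eqref{eq-incl}, $L_{N_i}$ acts freely and transitively on the left of the frames at $(i,u)$, and $L_{m(u)}$ acts on the right by $\psi h=\psi(1\otimes h)$.

Consider quadruples $(\psi,\ux,U,\psi')$ in which $\ux=(i,x,j)\in\uG$, the unitary $U:\HH_{s(x)}\to\HH_{r(x)}$ implements $\alpha_x$, and $\psi$ and $\psi'$ are frames at $(i,r(x))$ and $(j,s(x))$. Let $E$ be the set of these quadruples modulo
\[
(\psi h,\ux,U,\psi'h)\sim(\psi,\ux,U,\psi')\sim(\bar\tau\psi,\ux,\tau U,\psi')\qquad(h\in L_{m(r(x))},\ \tau\in\T).
\]
This makes sense by Lemma~\ref{lem-m}(b). It is a groupoid with product
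\[
[\psi,\ux,U,\psi']\,[\psi',\uy,U',\psi'']=[\psi,\ux\,\uy,UU',\psi''].
\]
Its unit space $Z$ is the set of cosets $\psi L_{m(u)}$. The map $c[\psi,\ux,U,\psi']=\ux$ is a homomorphism onto $\uG$. Over $(i,u)$, the kernel of $c$ is a transitive groupoid with isotropy group $L_{m(u)}$.

For $e=[\psi,\ux,U,\psi']$ and $b\in\underline B(\ux)$, define
\[
\Pi_e(b)=\psi\,(bU\otimes1)\,\psi'^*\in B(W).
\]
This does not depend on the representative of $e$, and
\begin{equation}\label{eq-pi}
\|\Pi_e(b)\|=\|b\|,\qquad \Pi_{ee'}(bb')=\Pi_e(b)\Pi_{e'}(b'),\qquad \Pi_{e^{-1}}(b^*)=\Pi_e(b)^*.
\end{equation}
For a section $f$ we write $\Pi_e(f)$ for $\Pi_e(f(c(e)))$.

The group $L_{N_i}\times L_{N_j}$ acts transitively on $c^{-1}(i,x,j)$ by
\[
lel'=[l\psi,\ux,U,l'^{-1}\psi'],\qquad\text{so that}\qquad \Pi_{lel'}(b)=l\,\Pi_e(b)\,l'.
\]
For $z\in Z$, put $l\cdot z=lzl^{-1}\in Z$. The right action is free. Its orbits are the fibres of the surjection
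\[
\rho=(r,c):E\to Z*\uG=\{(z,\ux):c(z)=r(\ux)\}.
\]

\begin{prop}\label{prop-top}
There is a second countable locally compact Hausdorff groupoid topology on $E$ with the following properties.
\begin{enumerate}
\item The map $c$ and the actions of the groups $L_{N_i}$ are continuous, and $(e,b)\mapsto\Pi_e(b)$ is $*$-strongly continuous.
\item Near each $\ux\in\uG$, there is a section $\uy\mapsto e(\uy)$ of $c$ which is continuous at $\ux$ and whose values are represented by plain frames.
\item The right actions are proper, and $\rho$ is open.
\item If $C\subset\uG$ is compact and $W_1\subset W_0$ is finite dimensional, then
\[
\{e\in c^{-1}(C):\Pi_e(b)W_1\not\perp W_1\text{ for some }b\}
\]
is relatively compact.
\item For $W_1$ as in \textup{(d)} and $e$ in a compact set, the spaces $\Pi_e(b)W_1$ all lie in one finite-dimensional subspace of $W_0$.
\end{enumerate}
\end{prop}

We postpone the proof to \S\ref{sec-top}.

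An integral $\int dl$ will always be over the group $L_{N_i}$ that acts in the indicated position. By (c), each $F\in C_c(E)$ gives a function $F^\flat\in C_c(Z*\uG)$ with $F^\flat(\rho(e))=\int F(el)\,dl$. Define
\[
\int_EF\,d\kappa^z=\int_{\uG}F^\flat(z,\ux)\,d\underline\lambda^{c(z)}(\ux).
\]
These measures have full support in the range fibres and vary continuously. They are left invariant because $e(e'l)=(ee')l$. Thus $\kappa$ is a Haar system on $E$.

\subsection{The Ideal}

For $F\in C_c(E)$, put
\[
(PF)(e)=\int\langle l\xi,\xi\rangle F(l^{-1}e)\,dl,\qquad (FP)(e)=\int\langle\xi,l\xi\rangle F(el)\,dl.
\]
The function $l\mapsto\langle l\xi,\xi\rangle$ has compact support, and by \eqref{eq-res} it is a projection under convolution. Using unimodularity, we see that $P$ is a self-adjoint idempotent double centralizer of $C_c(E)$. It therefore extends to a multiplier projection of both completions. We define
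\[
C^*(\uG;E)=\overline{C^*(E)\,P\,C^*(E)},\qquad C_r^*(\uG;E)=\overline{C_r^*(E)\,P\,C_r^*(E)},
\]
where the bar denotes closed linear span.

\begin{example}[Continuous Trace]\label{ex-ct}
If $A$ has continuous trace, we may take $n_i\equiv1$ and $N_i=1$. Then $Z=\uG^{(0)}$. The arrows represented by plain frames form the twist $\uE$ constructed in \cite{EW} from the Hilbert bundles $\A p_i$, and $E=(\uE\times L_1)/\T$. The functions with $F(\tau e)=\tau F(e)$ for $\tau\in\T$ generate the summand $C^*(\uG;\uE)\otimes\K$ of $C^*(E)$. The projection $P$ is supported there, and equals $1$ tensored with a rank-one projection. Hence $C^*(\uG;E)\cong C^*(\uG;\uE)\otimes\K$, and similarly for the reduced algebras.
\end{example}

\section{The Main Theorem}

\begin{thm}\label{thm-main}
Let $G$ be a second countable locally compact Hausdorff groupoid with a Haar system. Let $(\A,G,\alpha)$ be a dynamical system in which $\A$ is a separable elementary bundle of bounded trace. Let $c:E\to\uG$ be as in \S\ref{sec-build}. Then $\A\rtimes_\alpha G$ is Morita equivalent to $C^*(\uG;E)$, and $\A\rtimes_{\alpha,r}G$ is Morita equivalent to $C^*_r(\uG;E)$.
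\end{thm}

The space $\coprod_js^{-1}(U_j)$ is an equivalence between $G$ and $\uG$. Over it, take the bundle with fibres $A(r(x))\alpha_x(p_j(s(x)))$ and the operations inherited from $\B$. Since each $A(u)$ is simple, the fibres are imprimitivity bimodules, and this bundle is an equivalence between $\B$ and $\uB$. A corner is Morita equivalent to the ideal it generates. So, by the Equivalence Theorem, it is enough to prove that
\begin{equation}\label{eq-corner}
C^*(\uG,\uB)\cong PC^*(E)P\qquad\text{and}\qquad C_r^*(\uG,\uB)\cong PC_r^*(E)P.
\end{equation}

Both isomorphisms will be given by
\[
\Psi(f)(e)=\langle\Pi_e(f)\xi,\xi\rangle\qquad(f\in\Gamma_c).
\]
By Proposition~\ref{prop-top}(d), $\Psi$ maps $\Gamma_c$ into $C_c(E)$, continuously for the inductive limit topologies. It clearly preserves adjoints. By \eqref{eq-res} and \eqref{eq-pi},
\begin{align*}
\int\Psi(f)(e'l)\,\Psi(g)(l^{-1}e'^{-1}e)\,dl
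&=\int\langle\Pi_{e'}(f)\,\Theta_{l\xi,l\xi}\,\Pi_{e'^{-1}e}(g)\xi,\xi\rangle\,dl\\
&=\bigl\langle\Pi_e\bigl(f(c(e'))\,g(c(e'^{-1}e))\bigr)\xi,\xi\bigr\rangle.
\end{align*}
Integrating over $\uG$ gives $\Psi(f)*\Psi(g)=\Psi(f*g)$. Similarly, $P\Psi(f)=\Psi(f)=\Psi(f)P$.

For each unit vector $\zeta\in V_{i,u}$, some plain frame maps $\zeta\otimes\xi$ to $\xi$. Consequently
\begin{equation}\label{eq-norm}
\|b\|=\max_{c(e)=\ux}|\langle\Pi_e(b)\xi,\xi\rangle|\qquad(b\in\underline B(\ux)),
\end{equation}
and the maximum is attained at an arrow represented by plain frames. In particular, $\Psi$ preserves supremum norms.

\begin{lemma}\label{lem-descent}
Let $C\subset\uG$ be closed. Suppose that $\Phi:c^{-1}(C)\to B(W)$ satisfies $\Phi(lel')=l\Phi(e)l'$, and that $e\mapsto\langle\Phi(e)\xi,\xi\rangle$ is continuous. Then $\Phi(e)=\Pi_e(f)$ for a continuous section $f$ of $\uB$ over $C$.
\end{lemma}

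\begin{proof}
Fix $\ux$ and $U$, and let $e=[\psi,\ux,U,\psi']$. By equivariance, $\psi^*\Phi(e)\psi'$ is independent of the two frames. Replacing them by $\psi h$ and $\psi'h$ shows that this operator intertwines the actions $1\otimes h$ of $L_{m(r(x))}$. That group is irreducible on $W$, so the operator is $f(\ux)U\otimes1$ for a unique $f(\ux)\in\underline B(\ux)$.

To prove continuity, let $\ux_k\to\ux$ in $C$, and choose $g\in\Gamma_c$ with $g(\ux)=f(\ux)$. Take $e(\cdot)$ from Proposition~\ref{prop-top}(b). By \eqref{eq-norm},
\[
\|f(\ux_k)-g(\ux_k)\|=\bigl|\langle\Phi(e_k)\xi,\xi\rangle-\Psi(g)(e_k)\bigr|
\]
for some $e_k\in U(N_i)\,e(\ux_k)\,U(N_j)$. Every subsequence of $(e_k)$ has a further subsequence converging to an arrow over $\ux$, where the right side vanishes. Thus $\|f(\ux_k)-g(\ux_k)\|\to0$.
\end{proof}

\begin{lemma}\label{lem-onto}
We have $\Psi(\Gamma_c)=PC_c(E)P$.
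\end{lemma}

\begin{proof}
For $F\in C_c(E)$, consider the weak integral
\[
\Phi(e)=\iint F(l^{-1}el')\,\Theta_{l\xi,l'\xi}\,dl\,dl'.
\]
The integrals of $|F(l^{-1}el')|$ in either variable are uniformly bounded. So $\Phi(e)$ is a bounded operator by Schur's test and \eqref{eq-res}. It is equivariant, and $\langle\Phi(e)\xi,\xi\rangle=(PFP)(e)$. Lemma~\ref{lem-descent} gives a continuous section $f$ with $\Psi(f)=PFP$, and $f$ has compact support by \eqref{eq-norm}.
\end{proof}

Define $Q:C_c(E)\to\Gamma_c$ by $Q(F)=\Psi^{-1}(PFP)$. By \eqref{eq-norm}, $Q$ is continuous for the inductive limit topologies.

It remains to show that $\Psi$ preserves the full and reduced norms. For $f\in\Gamma_c$ and $\eta$ in the algebraic tensor product $C_c(Z)\odot W_0$, define $\Psi_\eta(f)\in C_c(E)$ by
\[
\Psi_\eta(f)(e)=\langle\Pi_e(f)\xi,\eta(r(e))\rangle.
\]

\begin{lemma}\label{lem-pos}
Let $F\in C_c(E)$.
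\begin{enumerate}
\item In the inductive limit topology, $FP$ is a limit of finite sums $\sum_k\Psi_{\eta_k}(f_k)$.
\item The element $Q(F^**F)$ is positive in $C^*(\uG,\uB)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(FP)(e)=\langle\xi,\zeta(e)\rangle$, where $\zeta(e)=\int\overline{F(el)}\,l\xi\,dl$. Choose $w_t$ as in \eqref{eq-w} for $C=c(\supp F)$. Then
\[
(FP)(e)=\sum_t\bigl\langle\Pi_e(w_t)\xi,\ \Pi_e(w_t)\zeta(e)\bigr\rangle.
\]
Since $\zeta(el)=l^{-1}\zeta(e)$, the vector $\Pi_e(w_t)\zeta(e)$ depends only on $\rho(e)$. By Proposition~\ref{prop-top}(c) and (e), it defines a continuous compactly supported function on $Z*\uG$ with values in a finite-dimensional subspace $W_1\subset W_0$. Approximate this function uniformly by sums of products $\eta(z)\varphi(\ux)$, with $\eta\in C_c(Z)\odot W_1$ and with $\varphi$ supported in a fixed compact set. The corresponding functions $\Psi_\eta(\bar\varphi w_t)$ are supported in one compact set by Proposition~\ref{prop-top}(d). This proves (a).

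(b) For $\eta,\eta'\in C_c(Z)\odot W_0$, put
\[
M_{\eta,\eta'}(z)=\int l\,\Theta_{\eta(l^{-1}\cdot z),\,\eta'(l^{-1}\cdot z)}\,l^*\,dl.
\]
Because $L_1\xi$ spans $W_0$, this is a bounded operator by \eqref{eq-res} and the Cauchy--Schwarz inequality. Its coefficients on $W_0$ are continuous, and $M_{\eta,\eta'}(l\cdot z)=lM_{\eta,\eta'}(z)l^*$. Apply Lemma~\ref{lem-descent} over $\uG^{(0)}$ to the function $zl\mapsto M_{\eta,\eta'}(z)l$. We get $a_{\eta,\eta'}\in\Gamma_c(\uG^{(0)};\uB)$ with $M_{\eta,\eta'}(z)=\Pi_z(a_{\eta,\eta'})$. Every matrix $(a_{\eta_k,\eta_{k'}})_{k,k'}$ is positive, since the corresponding matrix of integrands is.

The computation that proved $\Psi$ multiplicative now gives
\[
\Psi_\eta(f)^**\Psi_{\eta'}(f')=\Psi\bigl(f^**(a_{\eta,\eta'}f')\bigr).
\]
By (a), $Q(F^**F)=Q((FP)^**(FP))$ is a limit of elements of the form
\[
\sum_{k,k'}f_k^**(a_{\eta_k,\eta_{k'}}f_{k'}).
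\]
These are positive, because $\Gamma_0(\uG^{(0)};\uB)$ acts on $C^*(\uG,\uB)$ by multipliers.
\end{proof}

We can now compare the full norms. The Disintegration Theorem gives $\|\Psi(f)\|\le\|f\|$. Conversely, let $\omega$ be a state of $C^*(\uG,\uB)$. By Lemma~\ref{lem-pos}(b), we may apply \eqref{eq-gns} to the functional $\omega\circ Q$ on $C_c(E)$. Taking $F_1=\Psi(f)$ and $F=\Psi(g)$, and then the supremum over $\omega$, we obtain
\[
\|f*g\|\le\|\Psi(f)\|\,\|g\|\qquad(g\in\Gamma_c).
\]
Hence $\|f\|\le\|\Psi(f)\|$.

For the reduced norms, fix $z\in Z$. Send $g\otimes\eta\in\Gamma_c\odot W$ to the function $e\mapsto\langle\Pi_e(g)\eta,\xi\rangle$ on $E_z=s^{-1}(z)$. By \eqref{eq-res}, the images of $g\otimes\eta$ and $g'\otimes\eta'$ in $L^2(E_z,\kappa_z)$ have inner product
\[
\langle\Pi_z(g'^**g)\eta,\eta'\rangle.
\]
We therefore get an isometry from the space of $\operatorname{Ind}\Pi_z$ into $L^2(E_z,\kappa_z)$. It intertwines $(\operatorname{Ind}\Pi_z)(f)$ with convolution by $\Psi(f)$. Taking adjoints in Lemma~\ref{lem-pos}(a) shows that its range contains $(PF)|_{E_z}$ for every $F\in C_c(E)$. So the regular representation at $z$, composed with $\Psi$, is equivalent to $\operatorname{Ind}\Pi_z\oplus0$. Each $\Pi_z$ is faithful on $\underline B(c(z))$, and $c(Z)=\uG^{(0)}$. Thus $\|\Psi(f)\|_r=\|f\|_r$.

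Together with Lemma~\ref{lem-onto}, this proves \eqref{eq-corner} and Theorem~\ref{thm-main}.

\section{A Converse}\label{sec-converse}

Let $K$ be a compact metrizable group. A \emph{$K$-groupoid} is a second countable locally compact Hausdorff groupoid $R$ with a Haar system, together with a continuous action of $K$ by automorphisms preserving that system. Call an action of $K$ on a $C^*$-algebra \emph{geometric} if it is Morita equivalent to the action on an invariant ideal of $C_r^*(R)$, for some $K$-groupoid $R$. Twisted groupoid algebras are covered, since they are ideals in the algebras of their twists.

\begin{thm}\label{thm-converse}
Let $\A$ be a separable elementary bundle over a second countable locally compact Hausdorff space $X$. The following are equivalent.
\begin{enumerate}
\item $\A$ has bounded trace.
\item For every closed $S\subset X$, every $C_0(S)$-linear action of a compact metrizable group on $\Gamma_0(S;\A)\otimes\K$ is geometric.
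\end{enumerate}
\end{thm}

Assume (a), and let $\alpha$ be such an action of $K$ on $D=\Gamma_0(S;\A)\otimes\K$. Let $G$ be the product of the space $S$ with the pair groupoid $K\times K$. It acts on $C(K)\otimes D$, with $(u,g,h)$ acting by $\alpha_{g^{-1}h}$. Left translation in $K\times K$ preserves this system. Choose the cover and the projections $p_i$ independently of the $K$-coordinate. Then $E$ is a $K$-groupoid, $P$ is invariant, and the equivalences in the proof of Theorem~\ref{thm-main} are equivariant. Finally, replacing a kernel $f(g,h)$ by $\alpha_g(f(g,h))$ identifies the crossed product with $D\otimes\K(L^2(K))$. There $K$ acts by $\alpha$ tensored with conjugation by the regular representation, and this action is Morita equivalent to $\alpha$. So (b) holds.

Now suppose that (a) fails. By Lemma~\ref{lem-split}, there are a local projection $q$ of rank one at some point $u$, and distinct points $u_k\to u$ with $n_k=\rank q(u_k)\to\infty$. For $S=\{u_k\}\cup\{u\}$, the projection $q$ cuts out a full corner of $\Gamma_0(S;\A)$ isomorphic to
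\[
A_\infty=\C1+\bigoplus_kM_{n_k}.
\]
By Brown's theorem \cite{Br}, $\Gamma_0(S;\A)\otimes\K\cong A_\infty\otimes\K$. It therefore suffices to prove the following.

\begin{prop}\label{prop-no}
If $n_k\to\infty$, then the conjugation action of $K=\prod_kSU(n_k)$ on $A_\infty$ is not geometric.
\end{prop}

The idea is that a simple compact group of very large dimension cannot move an arrow far within one orbit of a fixed groupoid. To make this precise, we use the following theorem of Carolino \cite{Ca}.

\begin{thm}[Carolino]\label{thm-car}
For each $a\ge1$ there is a number $d(a)$ with the following property. Let $\Lambda$ be a symmetric, open, relatively compact neighborhood of the identity in a locally compact group. Suppose that $\Lambda^2$ is covered by $a$ left translates of $\Lambda$. Then there are a subgroup $L$, finitely many left cosets of which cover $\Lambda$, and a compact normal subgroup $H$ of $L$, such that $H\subset\Lambda^4$ and $L/H$ is a Lie group of dimension at most $d(a)$.
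\end{thm}

\begin{lemma}\label{lem-small}
Let $R$ be a $K$-groupoid, with $K$ as in Proposition~\ref{prop-no}. Let $Y\subset R^{(0)}$ be compact and $K$-invariant, and let $N_0$ be a neighborhood of $Y$ in $R$. Then the following holds for all large $k$. If $x\in R|_Y$ and the $R$-orbit of $r(x)$ is invariant under $SU(n_k)$, then
\[
SU(n_k)\,x\subset N_0\,x\,N_0.
\]
\end{lemma}

\begin{proof}
Choose a compact, symmetric, $K$-invariant neighborhood $N$ of $Y$ in $R|_Y$ with $N^{12}\subset N_0$. Call an open set $V\subset R|_Y$ \emph{small} if $VV^{-1}\cup V^{-1}V\subset N$. Countably many small sets cover $R|_Y$, and some finite number $t$ of them cover $N^2$.

Fix $k$ and $x$, and put
\[
\Gamma=SU(n_k),\qquad \Sigma=\{g\in\Gamma:gx\in NxN\}.
\]
The set $\Sigma$ is compact and symmetric, it contains $1$, and $\Sigma^jx\subset N^jxN^j$. Suppose that $V$ and $V'$ are small and that $gx,hx\in VxV'$. Then $gx\in N(hx)N$, so $g\in h\Sigma$. It follows that $\Sigma^2$ is covered by $t^2$ left translates of $\Sigma$.

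The hypothesis on the orbit gives $\Gamma x\subset(R|_Y)\,x\,(R|_Y)$. The same observation then shows that countably many translates of $\Sigma$ cover $\Gamma$. By Baire's theorem, $\Sigma$ has nonempty interior. So the interior $O$ of $\Sigma^2$ is a symmetric neighborhood of $1$.

The set $\Lambda=\Sigma O\cup O\Sigma$ is open and symmetric, and $\Sigma\subset\Lambda\subset\Sigma^3$. Thus $\Lambda^2\subset\Sigma^6$ is covered by $t^{10}$ left translates of $\Lambda$. Apply Theorem~\ref{thm-car}. Finitely many translates of $\Lambda$ cover $\Gamma$, so $L$ has finite index. As $\Gamma$ is divisible, $L=\Gamma$. Proper closed normal subgroups of $\Gamma$ are finite. Hence $H=\Gamma$ as soon as $n_k^2-1>d(t^{10})$, and then $\Gamma=\Sigma^{12}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-no}]
Suppose that $R$ is a $K$-groupoid with Haar system $\lambda$, that $I$ is an invariant ideal of $B=C_r^*(R)$, and that $\mathsf X$ is an equivariant $I$--$A_\infty$ imprimitivity bimodule.

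\emph{Reduction to a corner.} Choose $y\in\mathsf X$ such that $\langle y,y\rangle_{A_\infty}$ has nonzero scalar part. This remains true after averaging $y$ over $\prod_{k\ge k_0}SU(n_k)$, if $k_0$ is large. After discarding finitely many indices $k$, we may thus assume that $y$ is $K$-invariant and that $\langle y,y\rangle_{A_\infty}$ is invertible. Normalize so that this inner product is $1$. Then $a\mapsto{}_I\langle ya,y\rangle$ identifies $A_\infty$ equivariantly with a corner $pBp$.

Let $z_k\in B$ be the unit of $M_{n_k}$. The ideal $I_k$ generated by $z_k$ is elementary and $K$-invariant. Its unique irreducible representation is contained in the regular representation at some unit; let $O_k$ be the orbit of that unit. In every nondegenerate representation of $I_k$, the spectral measure of $C_0(R^{(0)})\subset M(B)$ is therefore concentrated on $O_k$. This property determines $O_k$, so $O_k$ is $K$-invariant.

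\emph{A Hilbert space.} By averaging over $K$, choose a $K$-invariant quasi-invariant probability measure on $R^{(0)}$ with full support. Let $\nu$ be the induced measure on $R$. Take $\Delta=d\nu/d\nu^{-1}$ to be a Borel homomorphism into $(0,\infty)$; see \cite[Chapter~7]{Wi}. Left convolution represents $B$ faithfully on $L^2(R,\nu^{-1})$. The von Neumann algebra it generates is in standard form, with conjugation
\[
(J\zeta)(x)=\Delta(x)^{1/2}\,\overline{\zeta(x^{-1})};
\]
see \cite{Hn}. Consequently $JBJ$ commutes with $B$, and $zJzJ\ne0$ for every nonzero projection $z\in B$ \cite{Hg}. The group $K$ acts covariantly on this space and commutes with $J$.

The range of $z_kJz_kJ$ is thus a nonzero covariant unital $M_{n_k}$-module. For $n_k>1$, the group $SU(n_k)$ must act nontrivially on it. Choose a unit vector $\zeta_k$ in this range whose average over $SU(n_k)$ is zero.

For real $f\in C_c(R)$, the operator $T_f=fJfJ$ is given by
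\begin{equation}\label{eq-T}
(T_f\zeta)(x)=\iint f(y)f(y')\,\Delta(y')^{-1/2}\,\zeta(y^{-1}xy')\,d\lambda^{r(x)}(y)\,d\lambda^{s(x)}(y').
\end{equation}
We use this formula to define $T_f\zeta$ at every point where the integral converges absolutely.

\emph{Choices independent of $k$.} Averaging an element of an approximate identity gives a real $K$-invariant $f\in C_c(R)$ with $\|fp-p\|<1/5$. Since $\zeta_k=pJpJ\zeta_k$, it follows that $\|T_f\zeta_k\|\ge1/2$. Put $Y=r(\supp f)$. Choose $f_1\in C_c(R)$ with $f_1\ge|f|$ everywhere and $f_1\ge1$ near $\supp f$. Let $C=\max(1,\|T_{f_1}\|)$ and $\epsilon=1/(9C)$. By uniform continuity, there is a symmetric neighborhood $N_0$ of $Y$ in $R$ such that
\[
|f(\gamma y)-f(y)|\le\epsilon f_1(y)\qquad(\gamma\in N_0,\ r(y)=s(\gamma)).
\]
Let $\gamma,\gamma'\in N_0$. In \eqref{eq-T}, evaluated at $\gamma x\gamma'$, substitute $y\mapsto\gamma y$ and $y'\mapsto\gamma'^{-1}y'$. This gives
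\begin{equation}\label{eq-est}
\bigl|\Delta(\gamma')^{-1/2}(T_f\zeta)(\gamma x\gamma')-(T_f\zeta)(x)\bigr|\le3\epsilon\,(T_{f_1}|\zeta|)(x)
\end{equation}
whenever the right side is finite.

\emph{The contradiction.} Fix $k$ so large that Lemma~\ref{lem-small} applies, and write $h=T_f\zeta_k$. The function $h$ vanishes off $R|_Y$. It also vanishes almost everywhere off $r^{-1}(O_k)$, since it lies in the essential subspace of $I_k$. As $T_f$ commutes with $K$,
\begin{equation}\label{eq-mean}
\int_{SU(n_k)}h(gx)\,dg=0
\end{equation}
for almost every $x$. Finally, $\|h\|\ge1/2$ and $\bigl\|T_{f_1}|\zeta_k|\bigr\|\le C$, so
\begin{equation}\label{eq-good}
(T_{f_1}|\zeta_k|)(x)<3C\,|h(x)|
\end{equation}
on a set of positive measure.

We can therefore choose $x\in R|_Y$ with $r(x)\in O_k$ which satisfies both \eqref{eq-mean} and \eqref{eq-good}. By \eqref{eq-est} and \eqref{eq-good}, the function $h/h(x)$ has strictly positive real part on $N_0xN_0$. By Lemma~\ref{lem-small}, this set contains $SU(n_k)x$. This contradicts \eqref{eq-mean}, and proves both Proposition~\ref{prop-no} and Theorem~\ref{thm-converse}.
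\end{proof}

\section{Proof of Proposition~\ref{prop-top}}\label{sec-top}

The representations $\Pi_z$ need not separate the points of $Z$, so we introduce one more invariant. For $u\in U_i$, write $N_i=nmd$ with $n=n_i(u)$ and $m=m(u)$, and put
\[
H_{i,u}=1_{nm}\otimes H_d\subset H_{N_i}.
\]
By Lemma~\ref{lem-m}(a), $H_{i,u}\subset H_{i,v}$ for all $v$ near $u$. So, for each $h\in H_{N_i}$, the set $U_{i,h}=\{u\in U_i:h\in H_{i,u}\}$ is open.

By \eqref{eq-incl}, each $z\in Z$ over $(i,u)$ is represented by a frame $w(v\otimes1)$ with $w\in U(N_i)$. The unitary $w$ is determined by $z$ up to right multiplication by $U(n)\otimes U(m)\otimes H_d$. That group commutes with $H_{i,u}$ up to scalars. Hence
\[
\theta_h(z)=\Ad(whw^*)\in\operatorname{Aut}M_{N_i}\qquad(h\in H_{i,u})
\]
is well defined.

\begin{lemma}\label{lem-sep}
An arrow $e\in E$ is determined by $c(e)$, the map $\Pi_e$, and the automorphisms $\theta_h(r(e))$ and $\theta_h(s(e))$.
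\end{lemma}

\begin{proof}
First let $z$ and $z'$ be units with the same invariants. Represent them by $w(v\otimes1)$ and $w'(v\otimes1)$, with the same $v$. Then $w^*w'$ commutes with $M_n\otimes1$, and it commutes with $H_{i,u}$ up to scalars. These scalars form a character of $H_d/\T$. Every such character is given by commutators with an element of $H_d$. Since $H_d$ is irreducible, it follows that $w^*w'\in1\otimes U(m)\otimes H_d$. Thus $z=z'$.

In general, $\Pi_e$ determines $\Pi_{r(e)}$ and $\Pi_{s(e)}$ by \eqref{eq-pi}. So two arrows with the same invariants have the same image under $\rho$, and are of the form $e$ and $el$. Then $\Pi_e(b)l=\Pi_e(b)$ for all $b$, and \eqref{eq-w} gives $l=1$.
\end{proof}

Give $E$ the coarsest topology for which the following maps are continuous:
\begin{itemize}
\item the homomorphism $c$;
\item the maps $e\mapsto\Pi_e(f)$, for $f\in\Gamma_c$, into $B(W)$ with the $*$-strong topology;
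\item the maps $(\varphi\theta_h)\circ r$ and $(\varphi\theta_h)\circ s$, for $\varphi\in C_c(U_{i,h})$, extended by zero and regarded as taking values in the linear maps on $M_{N_i}$.
\end{itemize}
Countably many of these maps suffice, and each takes its values in a separable metrizable space. By Lemma~\ref{lem-sep}, $E$ is separable and metrizable.

\begin{proof}[Proof of Proposition~\ref{prop-top}]
(a) Suppose that $(e_k,b_k)\to(e,b)$, and choose $f\in\Gamma_c$ through $b$. Then
\[
\|\Pi_{e_k}(b_k)-\Pi_{e_k}(f)\|=\|b_k-f(c(e_k))\|\to0.
\]
So $\Pi$ is jointly continuous. If $l=w\otimes l_1\in U(N_i)\otimes L_1$, then $\theta_h(l\cdot z)$ is the conjugate of $\theta_h(z)$ by $\Ad w$. Together with $\Pi_{lel'}(b)=l\Pi_e(b)l'$, this shows that the actions are continuous.

Inversion in $E$ is continuous by \eqref{eq-pi}. For multiplication, let $c(e')$ range over a compact set and choose $w_t$ as in \eqref{eq-w}. Then
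\[
\Pi_{ee'}(f)=\sum_t\Pi_e\bigl(f(c(ee'))\,w_t(c(e'))^*\bigr)\,\Pi_{e'}(w_t),
\]
which is continuous in $(e,e')$. The other defining maps are clearly continuous on products. Thus $E$ is a topological groupoid.

(b) Let $\ux=(i,x,j)$, and put $a=n_i(r(x))$ and $a'=n_j(s(x))$. Choose a local projection $q$ of rank one at $r(x)$. Lemma~\ref{lem-split}, applied to $r^*\A$, gives sections $v_1,\dots,v_a$ and $v'_1,\dots,v'_{a'}$ such that, for $y$ near $x$,
\begin{gather*}
v_s(y)^*v_t(y)=\delta_{st}\,q(r(y)),\qquad \sum_sv_s(y)v_s(y)^*=p_i(r(y)),\\
v'_s(y)^*v'_t(y)=\delta_{st}\,q(r(y)),\qquad \sum_tv'_t(y)v'_t(y)^*=\alpha_y(p_j(s(y))).
\end{gather*}
For each such $y$, choose any unitary $U_y$ implementing $\alpha_y$. Also choose any unitary $\tau_y:q(r(y))\HH_{r(y)}\to\C^{n(y)}$, where $n(y)=\rank q(r(y))$. Fix orthonormal bases $(\epsilon_s)$ of $\C^a$ and $(\epsilon'_t)$ of $\C^{a'}$. The maps
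\[
\zeta\mapsto\sum_s\epsilon_s\otimes\tau_yv_s(y)^*\zeta
\qquad\text{and}\qquad
\zeta\mapsto\sum_t\epsilon'_t\otimes\tau_yv'_t(y)^*U_y\zeta
\]
are unitaries $V_{i,r(y)}\to\C^{an(y)}$ and $V_{j,s(y)}\to\C^{a'n(y)}$. Let $\psi_y$ and $\psi'_y$ be the corresponding plain frames. For $\uy=(i,y,j)$, set $e(\uy)=[\psi_y,\uy,U_y,\psi'_y]$.

Both $\theta_h(r(e(\uy)))$ and $\theta_h(s(e(\uy)))$ equal $\Ad h$ wherever they are defined. By the associativity of \eqref{eq-ident},
\[
\Pi_{e(\uy)}\bigl(v_s(y)v'_t(y)^*\bigr)=\Theta_{\epsilon_s,\epsilon'_t}\otimes1_W:\C^{a'}\otimes W\to\C^a\otimes W,
\]
which is also independent of $y$. The elements $v_s(x)v'_t(x)^*$ span $\underline B(\ux)$. So each $f\in\Gamma_c$ differs from a fixed linear combination of the sections $v_sv_t'^*$ by a section whose norm tends to zero at $\ux$. Hence $e(\uy)\to e(\ux)$ as $\uy\to\ux$.

By \eqref{eq-incl}, $U(N_i)$ is transitive on the part of $Z$ over each unit $(i,u)$. Therefore, if $c(e_k)=\ux_k\to\ux$, we can eventually write
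\begin{equation}\label{eq-normal}
e_k=l_k\,e(\ux_k)\,l'_k,\qquad l_k\in U(N_i),\quad l'_k\in L_{N_j}.
\end{equation}
After passing to a subsequence, $l_ke(\ux_k)$ converges. We use this in each of the remaining parts.

(c) Suppose that $e_k\to e$ and $e_kl'_k\to e'$. Then $\rho(e')=\rho(e)$, so $e'=el'$ for some $l'$. With $w_t$ as in \eqref{eq-w},
\[
l'_k=\sum_t\Pi_{e_k}(w_t)^*\,\Pi_{e_kl'_k}(w_t)\longrightarrow l'
\]
strongly. So the right actions are proper.

Now suppose that $\rho(e_k)\to\rho(e)$. Along a subsequence, the arrows $l_ke(\ux_k)$ in \eqref{eq-normal} converge to some $e'$, and $e=e'l'$ for some $l'$. Then $l_ke(\ux_k)l'$ is a lift of $\rho(e_k)$ which converges to $e$. Thus $\rho$ is open.

(d) Each operator $\Pi_{e(\uy)}(b)$ has the form $T\otimes1:\C^{n'}\otimes W\to\C^n\otimes W$, with $n\le N_i$ and $n'\le N_j$. All such operators and their adjoints carry a given finite-dimensional subspace of $W_0$ into one fixed finite-dimensional subspace of $W_0$.

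Let $(e_k)$ be a sequence in the set described in (d). Pass to a subsequence of the form \eqref{eq-normal} for which $l_ke(\ux_k)$ converges. By the preceding observation, there is a finite-dimensional $W_2\subset W_0$ with $l'_kW_1\not\perp W_2$ for all $k$. This confines the $l'_k$ to a compact set, so $(e_k)$ has a convergent subsequence. This proves (d).

In particular, for $f\in\Gamma_c$ and $\eta,\eta'\in W_0$, the open set $\{e:\langle\Pi_e(f)\eta,\eta'\rangle\ne0\}$ is relatively compact. These sets cover $E$, so $E$ is locally compact.

(e) Suppose that (e) fails. Then there are a convergent sequence $(e_k)$ and elements $b_k$ such that no subsequence of the spaces $\Pi_{e_k}(b_k)W_1$ is supported in a fixed finite subset of $\Omega$. Write $e_k$ as in \eqref{eq-normal}, with $l_ke(\ux_k)$ convergent. By properness, $l'_k$ converges as well. Now
\[
\Pi_{e_k}(b_k)=l_k\,\Pi_{e(\ux_k)}(b_k)\,l'_k,
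\]
and each of the three factors carries a finite-dimensional subspace of $W_0$ into one that does not depend on $k$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} R.~J. Archbold, D.~W.~B. Somerset and J.~S. Spielberg, \emph{Upper multiplicity and bounded trace ideals in $C^*$-algebras}, J. Funct. Anal. \textbf{146} (1997), 430--463.

\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{Br} L.~G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. \textbf{71} (1977), 335--348.

\bibitem{Ca} P.~K. Carolino, \emph{The structure of locally compact approximate groups}, Ph.D. thesis, University of California, Los Angeles, 2015.

\bibitem{DKR} V. Deaconu, A. Kumjian and B. Ramazan, \emph{Fell bundles associated to groupoid morphisms}, Math. Scand. \textbf{102} (2008), 305--319.

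\bibitem{EW} E. van Erp and D.~P. Williams, \emph{Groupoid crossed products of continuous-trace $C^*$-algebras}, J. Operator Theory \textbf{72} (2014), 557--576; arXiv:1309.1115.

\bibitem{Fe} J.~M.~G. Fell, \emph{The structure of algebras of operator fields}, Acta Math. \textbf{106} (1961), 233--280.

\bibitem{Gr} P. Green, \emph{The local structure of twisted covariance algebras}, Acta Math. \textbf{140} (1978), 191--250.

\bibitem{Hg} U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem{Hn} P. Hahn, \emph{The regular representations of measure groupoids}, Trans. Amer. Math. Soc. \textbf{242} (1978), 35--72.

\bibitem{HKS} A. an Huef, A. Kumjian and A. Sims, \emph{A Dixmier--Douady theorem for Fell algebras}, J. Funct. Anal. \textbf{260} (2011), 1543--1581.

\bibitem{KMRW} A. Kumjian, P.~S. Muhly, J.~N. Renault and D.~P. Williams, \emph{The Brauer group of a locally compact groupoid}, Amer. J. Math. \textbf{120} (1998), 901--954.

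\bibitem{MW92} P.~S. Muhly and D.~P. Williams, \emph{Continuous trace groupoid $C^*$-algebras. II}, Math. Scand. \textbf{70} (1992), 127--145.

\bibitem{MW08} P.~S. Muhly and D.~P. Williams, \emph{Equivalence and disintegration theorems for Fell bundles and their $C^*$-algebras}, Dissertationes Math. \textbf{456} (2008), 1--57.

\bibitem{Ro} J. Rosenberg, \emph{Appendix to O. Bratteli's paper on ``Crossed products of UHF algebras''}, Duke Math. J. \textbf{46} (1979), 25--26.

\bibitem{SW} A. Sims and D.~P. Williams, \emph{An equivalence theorem for reduced Fell bundle $C^*$-algebras}, New York J. Math. \textbf{19} (2013), 159--178.

\bibitem{Wi} D.~P. Williams, \emph{A tool kit for groupoid $C^*$-algebras}, Mathematical Surveys and Monographs, vol.~241, American Mathematical Society, Providence, RI, 2019.

\end{thebibliography}

\end{document}
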